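\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\TSP}{\operatorname{TSP}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ch}{\widehat{c}}

\title{Approximating Traveling Salesman Tours in Metrics\\ under Random Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the traveling salesman problem on an arbitrary $n$-point metric $(X,d)$ in which each edge is available independently with probability $p$. A tour must visit every point exactly once and use only available edges, so shortcutting is impossible. Frieze and Pegden (RANDOM '17) found the order of the optimal length for uniformly random points in $[0,1]^D$, when $D\ge2$ and $p$ exceeds a large multiple of $\log n/n$.

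We determine the order for every metric, and for every $p$ above the sharp Hamiltonicity threshold. Our results are the following:
\begin{enumerate}
\item Up to an absolute constant factor, the expected optimum equals the cost of the minimum spanning tree of $X$ plus the sum, over all points, of the expected length of the second-shortest available edge at the point.
\item A polynomial-time algorithm finds a tour of this expected length. Its approximation factor is independent of $n$, $p$ and the metric.
\item Failures increase the optimum by a factor $O(1/p)$ in every metric, and any $n$ points in $[0,1]^D$ have a tour of expected length $O_D(n^{1-1/D}p^{-1/D})$. Both bounds are tight.
\end{enumerate}
\end{abstract}

\section{Introduction.}

We study the traveling salesman problem (TSP) under \emph{random edge failures}. An adversary chooses a metric $(X,d)$ on $n\ge3$ points. Each pair of points is then made \emph{available} independently with probability $p$, which may depend on $n$. Given $d$, $p$ and the graph $G$ of available pairs, we must find a short Hamilton cycle of $G$. We write $\TSP(G)$ for the optimal length, which is infinite if $G$ has no Hamilton cycle.

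Two cases are classical. When $p=1$, the optimum is within a factor two of $\MST(X)$, the cost of a minimum spanning tree. When all distances are equal, only the existence of a tour is in question. A tour exists with high probability as soon as every vertex has two neighbors with high probability~\cite{KS,Bol}, that is, when
\begin{equation}\label{eq:threshold}
pn-\ln n-\ln\ln n\longrightarrow\infty .
\end{equation}

Frieze and Pegden~\cite{FP} combined geometry with failures. For uniformly random points in $[0,1]^D$ with $D\ge2$, and $p$ at least a large constant times $\log n/n$, they proved that $\TSP(G)=\Theta(n^{1-1/D}p^{-1/D})$ with high probability. For constant $p$ they also obtained the asymptotic length, an algorithm attaining it, and a bound $O_p(\MST(X))$ for equally spaced points on a line.

These results concern evenly spread points. A general metric can contain tight clusters far from everything else. A single vertex with too few neighbors in its cluster then forces an edge that may dominate the cost. The optimum therefore depends on Hamiltonicity near its threshold, in many places and at many scales at once. To our knowledge the following question has remained open, even for points on a line.
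\begin{center}
\emph{How long is the best tour in a random subgraph of an arbitrary metric,\\ and can it be approximated within a factor independent of $p$?}
\end{center}

\subsection{Our Results.}

A tour connects all points, and it uses two available edges at each point. We show that these two requirements determine its length up to a constant. Let $d_2(x)$ be the length of the second-shortest edge of $G$ at $x$. If $x$ has degree less than two, set $d_2(x)=\max_y d(x,y)$. Define
\[
\Phi:=\MST(X)+\sum_{x\in X}\EE[d_2(x)] .
\]
Equation~\eqref{eq:d2} below expresses $\Phi$ explicitly in terms of $d$ and $p$. Let $\mu$ be the expected number of vertices of degree less than two. Under~\eqref{eq:threshold} we have $\mu\to0$.

\textbf{The algorithm.} Our main theorem holds for all $n$ and $p$.

\begin{theorem}[Finding a tour]\label{thm:main}
There is an absolute constant $C$ and a randomized polynomial-time algorithm with the following guarantee for every metric and every $p\in(0,1]$. The algorithm fails with probability at most $C(\mu+n^{-2})$. Otherwise it returns a Hamilton cycle $H$ of $G$, whose length $c(H)$ satisfies
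\[
\EE[\,c(H)\cdot\mathbf 1_{\mathrm{success}}\,]\le C\,\Phi .
\]
\end{theorem}

\textbf{A matching lower bound.} The bound is tight on every instance.

\begin{theorem}[Lower bound]\label{thm:lower}
For every metric and every $p$, we have $\Pr[\TSP(G)\ge\Phi/101]\ge0.9$.
\end{theorem}

Under~\eqref{eq:threshold}, the two theorems give
\[
\EE[\,\TSP(G)\mid G\text{ is Hamiltonian}\,]=\Theta(\Phi)
\quad\text{and}\quad
\EE[\,c(H)\mid\text{success}\,]=\Theta(\Phi).
\]
Thus the algorithm is a constant-factor approximation in expectation. The constant is large, and we do not try to optimize it.

\textbf{Worst-case point sets.} Estimating $\Phi$ gives the worst-case price of failures.

\begin{theorem}[The price of failures]\label{thm:price}
Assume~\eqref{eq:threshold}, and condition on the success of the algorithm.
\begin{enumerate}
\item[(a)] In every metric, $\EE[c(H)]=O(1/p)\cdot\MST(X)$.
\item[(b)] For fixed $D\ge1$ and any $n$ points in $[0,1]^D$, $\EE[c(H)]=O_D(n^{1-1/D}p^{-1/D})$. If $p\to0$, then $c(H)$ obeys this bound with high probability.
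\end{enumerate}
For both bounds there are point sets on which the optimal tour has the same order.
\end{theorem}

Part (b) extends the upper bound of~\cite{FP} to worst-case points, to $D=1$, and down to the sharp threshold. Table~\ref{tab:results} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Points} & \textbf{Range of $p$} & \textbf{Tour length} & \textbf{Source}\\
\midrule
Random in $[0,1]^D$, $D\ge2$ & $p\ge C\log n/n$ & $\Theta(n^{1-1/D}p^{-1/D})$ & \cite{FP}\\
Equally spaced on a line & constant & $O_p(\MST(X))$ & \cite{FP}\\
Arbitrary in $[0,1]^D$, $D\ge1$ & \eqref{eq:threshold} & $O(n^{1-1/D}p^{-1/D})$ & Thm.~\ref{thm:price}\\
Any metric & \eqref{eq:threshold} & $O(\MST(X)/p)$ & Thm.~\ref{thm:price}\\
Any metric & \eqref{eq:threshold} & $\Theta(\Phi)$ & Thms.~\ref{thm:main}, \ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Tour lengths when each edge is available with probability $p$.}
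\label{tab:results}
\end{table}

\textbf{Paper Outline.} Section~\ref{sec:overview} sketches the proof and fixes notation. Section~\ref{sec:rewire} proves a lemma for rewiring part of a tour. Section~\ref{sec:poor} chooses edges for vertices with few nearby neighbors. Section~\ref{sec:build} builds a tour with a few unavailable edges, and Section~\ref{sec:repair} removes them. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:price}.

\subsection{Related Work.}

The closest work is~\cite{FP}, which extends the theorem of Beardwood, Halton and Hammersley~\cite{BHH} and the partitioning algorithm of Karp~\cite{Karp}. For arbitrary metrics, the tree-repair lemma of Anand, Gupta, Jayaram, Lee and Vakilian~\cite{AGJLV} shows that, for constant $p$, the graph $G$ has a spanning tree of expected cost $O_p(\MST(X))$. Their proof orders the points along a shortcut Euler tour and charges each repair to the stretch of that order which it spans. We use this charging scheme in Section~\ref{sec:repair}.

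We also use several standard techniques. Path rotations are due to P\'osa~\cite{Posa}, and Bollob\'as, Fenner and Frieze~\cite{BFF} used them to find Hamilton cycles at the threshold in polynomial time. Peeling off badly connected vertices and covering them by paths is a common step for sparse random graphs; see, for example, Anastos and Frieze~\cite{AF}. The greedy choice of centers in Lemma~\ref{lem:cluster} is familiar from facility location and lower-bounded clustering~\cite{MP,gather}.

\section{Technical Overview.}\label{sec:overview}

\subsection{Blocks and poor vertices (Section~\ref{sec:poor}).}

We partition $X$ into \emph{blocks} of $\Theta(1/p)$ nearby points. Edges inside blocks cost $O(\Phi)$ in total in any tour, so we only need to control the edges between blocks. Inside a block, however, $G$ has constant average degree. A small constant fraction of the vertices are \emph{poor}: they have few neighbors in their block and must look elsewhere.

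It would be convenient to give each poor vertex its $K$ shortest edges, for a large constant $K$. This is too expensive. Among its $s/p$ nearest points, a vertex has fewer than $K$ neighbors with probability of order $s^{K-1}e^{-s}$, whereas $\Phi$ pays only for order $se^{-s}$.

We therefore let a poor vertex keep just its first two edges, unless they meet the first two edges of a vertex that is at least as badly off. Only in that case does it take $K$ edges. Such a conflict needs two unlucky vertices. The exponent in its probability nearly doubles, which absorbs the polynomial factor.

\subsection{Building and repairing the tour (Sections~\ref{sec:build} and~\ref{sec:repair}).}

The chosen edges form a sparse graph, and we use them to cover the problematic vertices by disjoint paths. We order the blocks along a spanning tree and join consecutive blocks by one or two edges, so that each block meets an even number of path ends. This gives a tour once we allow \emph{dummy} edges, which need not be available. Rotations then remove the dummy edges inside a block, except with probability polynomially small in $p$.

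Since $n$ may be far larger than any power of $1/p$, some blocks remain damaged. We repair them in intervals of consecutive blocks, roughly doubling the interval until the repair succeeds. Long intervals are needed so rarely that each edge of the block order receives only a small expected charge.

\subsection{Preliminaries.}

For an edge set $F$, let $c(F)$ be its total length. Let $r_j(x)$ be the distance from $x$ to its $j$-th nearest point, counting $x$ as the first. Put
\[
S_j:=\sum_{x}r_j(x),\qquad g(j):=\Pr[\Bin(j,p)\le1].
\]
Thus $\mu=n\,g(n-1)$. We have $d_2(x)=r_J(x)$, where $J$ is the rank of the second available neighbor of $x$, or $n$ if there is none. The law of $J$ does not depend on $x$. It satisfies $\Pr[J>j]=g(j-1)$ for $1\le j<n$, and $\EE[J]\le1+2/p$. Hence
\begin{equation}\label{eq:d2}
\sum_x\EE[d_2(x)]=\EE[S_J]=\sum_{j=1}^{n-1}(S_{j+1}-S_j)\,g(j-1).
\end{equation}

We use three facts about functions of independent bits.
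\begin{itemize}
\item \emph{Harris's inequality}~\cite{Harris}: an increasing event and a decreasing event are negatively correlated.
\item \emph{Finner's inequality}~\cite{Finner}: if each bit affects at most two of the events $E_x$, then $\Pr[\bigcap_xE_x]\le\prod_x\Pr[E_x]^{1/2}$.
\item If each bit affects at most two of the functions $f_x$, and $0\le f_x\le\Delta$, then
\begin{equation}\label{eq:var}
\Var\Big[\sum_xf_x\Big]\le2\sum_x\Var[f_x]\le2\Delta\,\EE\Big[\sum_xf_x\Big].
\end{equation}
To see this, expand in the orthonormal product basis. Each nonconstant basis function occurs in at most two of the $f_x$.
\end{itemize}

\paragraph{Parameters.}
Set $K=1100$. Let $\lambda$ be a sufficiently large constant, and let $p_0$ be sufficiently small in terms of $\lambda$. Hidden constants may depend on these choices.

It suffices to prove Theorem~\ref{thm:main} for $p\le p_0$. For larger $p$, we discard edges at random to reach probability $p_0$. At $p_0$ we have $\mu=O(n^{-2})$ and $\Phi=O(\MST(X))$. The latter holds because $r_j(x)$ is at most the length of the $j-1$ edges following $x$ on a closed tour of length at most $2\MST(X)$, so that
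\begin{equation}\label{eq:Sj}
S_j\le2(j-1)\MST(X)\qquad\text{and}\qquad\Phi\le(1+4/p)\MST(X).
\end{equation}

Define $a$ by $1-p=(1-a)(1-p^2)^2$, so $p-2p^2\le a\le p$. Set
\[
m:=\lceil\lambda^{10}/a\rceil,\qquad\Lambda:=am\in[\lambda^{10},\lambda^{10}+1],\qquad h:=\lfloor\min(n,p^{-2})/m\rfloor-2 .
\]
If $n<4m$, then $\mu=\Omega(1)$ and the algorithm may simply fail. So we assume $n\ge4m$, which gives $h\ge2$. Since $pm=O(1)$,
\begin{equation}\label{eq:shift}
g(j+3m)\ge(1-p)^{3m}g(j)=\Omega(g(j))\qquad\text{for all }j\ge0 .
\end{equation}

\section{The Rewiring Lemma.}\label{sec:rewire}

Suppose we delete a nonempty set of edges from a Hamilton cycle of the complete graph on $X$. Let $W$ be the set of vertices that now have degree at most one. Let $M$ be the matching that pairs the two ends of each remaining nontrivial path. Any Hamilton cycle on $W$ that contains $M$ expands to a Hamilton cycle on $X$. We call this operation \emph{rewiring}.

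Below, $N_\Gamma(R)$ is the set of all vertices with a $\Gamma$-neighbor in $R$. It may intersect $R$.

\begin{lemma}[Rewiring Lemma]\label{lem:rewire}
Let $M$ be a matching on a nonempty set $W$, let $U\subseteq W$ consist of unmatched vertices, and let $k\ge1$ be an integer. Let $\Gamma$ be a graph on $W$ with
\begin{equation}\label{eq:expand}
|N_\Gamma(R)\cap U|\ge3|R|\qquad\text{for all }R\subseteq W\text{ with }|R|\le k .
\end{equation}
Let $G'$ contain each pair of $W$ independently with probability $q$, where $qk^2\ge8|W|$. A deterministic polynomial-time procedure finds, with probability at least $1-e^{-qk^2/16}$, a Hamilton cycle on $W$ that contains $M$ and has all its other edges in $\Gamma\cup G'$.
\end{lemma}

\begin{proof}
Call a path in $M\cup\Gamma\cup G'$ \emph{valid} if it contains the $M$-edge of each of its matched vertices. We start with one vertex of $U$. In each round we either lengthen the current valid path $P$ or finish.

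\textbf{Rotations.} Suppose $v_1\cdots v_l$ is valid and $v_l$ has a $\Gamma$-neighbor $v_i\in U$ with $i\le l-2$. Then $v_1\cdots v_iv_lv_{l-1}\cdots v_{i+1}$ is also valid, because the deleted edge $v_iv_{i+1}$ is not in $M$. Starting from $P$, store one path for each last vertex found, and apply all rotations to all stored paths until no new last vertex appears. Let $R$ be the set of last vertices. If a vertex of $R$ has a $\Gamma$-neighbor in $U$ outside $P$, we append that neighbor and end the round.

Otherwise, we claim that every $u\in N_\Gamma(R)\cap U$ lies in $R$ or is adjacent on $P$ to a vertex of $R$. Suppose not. A rotation that changes an edge at $u\notin R$ must delete an edge at $u$, and every deleted edge has an end in $R$. So $u$ has the same neighbors on all stored paths as on $P$. Take $r\in R$ adjacent to $u$ in $\Gamma$. On the path stored for $r$, the successor of $u$ is either $r$ or the last vertex after rotating at $u$. In both cases it lies in $R$, a contradiction.

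The last vertex of $P$ has at most one neighbor on $P$. The claim therefore gives $|N_\Gamma(R)\cap U|<3|R|$, and so $|R|>k$.

\textbf{Closing and reopening.} For each $r\in R$, reverse its stored path and repeat the argument. Either the round ends, or we get at least $k^2/2$ pairs, each of which closes a valid path on $V(P)$ into a cycle. Search these pairs for an edge of $G'$. If the resulting cycle spans $W$, we are done.

Otherwise let $Q=W\setminus V(P)$. If $|Q|\le k$, then~\eqref{eq:expand} gives a $\Gamma$-edge between the cycle and $Q$. If $|Q|>k$, search the more than $k^2$ pairs between them for an edge of $G'$. Given such an edge $wy$ with $y\in Q$, delete a cycle edge at $w$ that is not in $M$. Then append $y$, followed by its partner if it is matched. This is a longer valid path.

\textbf{The failure probability.} Reveal the pairs of $G'$ one at a time as they are needed, and stop each search at its first edge. There are at most $2|W|$ searches, so at most $2|W|\le qk^2/4$ revealed pairs are edges. If a search fails, at least $k^2/2$ pairs have been revealed. By a Chernoff bound, failure has probability at most
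$\Pr[\Bin(\lceil k^2/2\rceil,q)\le qk^2/4]\le e^{-qk^2/16}$.
\end{proof}

\section{Choosing Edges for Poor Vertices.}\label{sec:poor}

\subsection{Blocks and Neighbor Lists.}

One point can be among the $j$ nearest neighbors of all the others. We first replace nearest neighbors by lists in which no point is used too often.

\begin{lemma}\label{lem:cluster}
For $1\le j\le n$, we can find the following in polynomial time.
\begin{enumerate}
\item[(a)] A partition of $X$ into clusters of size at least $j$, each with a center, such that every $x$ is within $2r_j(x)$ of its center.
\item[(b)] For each $x$, a list of $j$ points within distance $5r_j(x)$ of $x$, such that every point is in at most $2j$ lists.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_j$. Scan the points by nondecreasing $r(x)$, and make $x$ a center if all earlier centers are farther than $2r(x)$ from it. Assign each point to its nearest center, which is within $2r(x)$. Distinct centers $z,z'$ satisfy $d(z,z')>2\max(r(z),r(z'))$. Hence the cluster of $z$ contains all points within $r(z)$ of $z$. This proves (a).

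Sort each cluster by distance to its center $z$. If $x$ is among the first $j$ points, these points are its list. Otherwise its list consists of $x$ and the $j-1$ preceding points. Since $r(z)\le d(z,x)+r(x)\le3r(x)$, all points on the list are within $3r(x)$ of $z$, and hence within $5r(x)$ of $x$. A point lies in at most $j$ lists of each kind.
\end{proof}

Apply part (a) with $j=m$, and split each cluster into \emph{blocks} with sizes in $[m,2m)$. Each block inherits the center of its cluster. We write $B(x)$ for the block of $x$ and $\hat x$ for its center.

Write $G=G_0\cup G_3\cup G_4$, where the three graphs are independent with edge probabilities $a$, $p^2$ and $p^2$. Inside the blocks, split $G_0$ further as $G_1\cup G_2$, with independent edge probabilities $\lambda/m$ and $p_2\ge a/2$. The algorithm samples these graphs, pair by pair, conditionally on their union $G$. A \emph{cross} edge is one that joins different blocks.

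For $1\le i\le h$, let $L_i(x)$ be the union of the lists of $x$ for $j=3m,4m,\dots,(i+2)m$, with $B(x)$ removed. Then $im\le|L_i(x)|\le3i^2m$. For $y\in L_h(x)$, the \emph{level} of the ordered pair $(x,y)$ is the least $i$ with $y\in L_i(x)$. A pair of level $i$ has $d(x,y)\le5r_{(i+2)m}(x)$. Each point is the first entry of at most $3im$ pairs of level $i$, and the second entry of at most $6im$.

\subsection{The Selection Rule.}

Each $x$ sorts its $G_0$-edges into $L_h(x)$ by level, breaking ties in a fixed way. Let $\alpha(x)$ and $\beta(x)$ be the levels of its second and $K$-th edges. The level is $\infty$ if the edge does not exist.

\begin{definition}[Special edges]
A vertex is \emph{poor} if it has fewer than $K$ neighbors in $G_1$. If $x$ is poor and $\alpha(x)<\infty$, its first two edges form a three-vertex path, called its \emph{cherry}. Such a vertex is \emph{thin} if its cherry is vertex-disjoint from the cherry of every other poor vertex $x'$ with $\beta(x')\ge\beta(x)$.

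A thin vertex \emph{selects} the two edges of its cherry. Any other poor vertex selects its first $K$ edges if $\beta(x)<\infty$, and is \emph{stranded} otherwise. The selected edges are \emph{special}, and they form the graph $\Gamma_0$.
\end{definition}

The cherries of thin vertices are pairwise vertex-disjoint. Put $\ell(x)=\alpha(x)$ for thin vertices, $\ell(x)=\beta(x)$ for other poor vertices, and $\ell(x)=0$ otherwise.

\subsection{The Analysis.}

Let $\theta_0=1$. For $i\ge1$, since $\lambda$ is large,
\begin{equation}\label{eq:theta}
\theta_i:=\Pr[\Bin(im-2,a)<K]\le K(\Lambda i)^Ke^{-\Lambda i+K+2}\le e^{-2\Lambda i/3}.
\end{equation}

\begin{lemma}\label{lem:tail}
For $0\le i\le h$ we have $\Pr[\ell(x)>i]=O(g(im))$. Moreover, $S_m+\EE[c(\Gamma_0)]=O(\Phi)$.
\end{lemma}

\begin{proof}
The first claim is trivial for $i=0$, so let $i\ge1$. Since $im\le p^{-2}$, a given set of $im$ pairs contains no edge of $G_3\cup G_4$ with probability at least $1/16$. Therefore
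\[
\Pr[\alpha(x)>i]\le\Pr[\Bin(im,a)\le1]\le16\,g(im).
\]

Now suppose $\alpha(x)\le i<\ell(x)$. Then $x$ is poor and not thin. So some $x'\ne x$ has $\beta(x')\ge\beta(x)>i$ and a cherry meeting that of $x$. One of the following holds:
\begin{enumerate}
\item[(i)] $x'\in L_i(x)$ and $xx'\in G_0$;
\item[(ii)] $(x',x)$ has some level $t\le\beta(x')$, and $x'x\in G_0$;
\item[(iii)] for some $y\in L_i(x)$, the pair $(x',y)$ has some level $t\le\beta(x')$, and $xy,x'y\in G_0$.
\end{enumerate}
Fix $x'$, and also $y$ in case (iii). Put $s=i$ in case (i) and $s=\max(i,t-1)$ otherwise. Then $x$ has fewer than $K$ edges of $G_0$ into $L_i(x)\setminus\{x',y\}$, and $x'$ has fewer than $K$ into $L_s(x')\setminus\{x,y\}$. These two events and the prescribed edges depend on disjoint sets of pairs. A union bound over the three cases gives probability at most
\[
\theta_i\Big(3i^2\Lambda\,\theta_i+(1+3i^2\Lambda)\sum_{t\ge1}6t\Lambda\,\theta_{\max(i,t-1)}\Big)=O\big(i^4e^{-4\Lambda i/3}\big).
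\]
This is $O(g(im))$, because $g(im)\ge(1-p)^{im}\ge e^{-1.1\Lambda i}$.

For the cost, write $A_i=S_{(i+2)m}$ for $i\ge1$ and $A_0=0$. A vertex with $\ell(x)=i\in[1,h]$ selects edges of total length at most $5Kr_{(i+2)m}(x)$. Summation by parts gives
\[
\EE[c(\Gamma_0)]\le O(1)\sum_{i=1}^h(A_i-A_{i-1})\,g((i-1)m).
\]
The first term of this sum is at least $S_m$. The differences $A_i-A_{i-1}$ are sums of increments $S_{j+1}-S_j$ over disjoint ranges of $j$, with $j<(i+2)m$ in the $i$-th range. For such $j$, \eqref{eq:shift} gives $g((i-1)m)=O(g(j-1))$. By~\eqref{eq:d2}, the sum is $O(\Phi)$.
\end{proof}

Next we show that the special edges are sparse.

\begin{lemma}\label{lem:product}
There are weights $0\le q_e\le2p$ on the pairs of $X$, with $\sum_{e\ni x}q_e\le\lambda^{-3}$ for every $x$, such that $\Pr[F\subseteq\Gamma_0]\le\prod_{e\in F}q_e$ for every set $F$ of pairs.
\end{lemma}

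\begin{proof}
Give an ordered pair of level $i$ the weight $ae^{-\lambda i/(4K)}$, and give pairs with no level the weight zero. Let $q_e$ be the sum of the weights of the two orientations of $e$. Then $q_e\le2p$ and
$\sum_{e\ni x}q_e\le\sum_{i\ge1}9i\Lambda e^{-\lambda i/(4K)}\le\lambda^{-3}$.

Fix an orientation of $F$, and consider the event that each edge is selected by its tail. We may assume that every oriented edge has a level and every tail has at most $K$ outgoing edges. For a tail $x$, let $i_x$ be the largest level of its outgoing edges. The event implies $F\subseteq G_0$. It also implies, for each tail, the decreasing event $E_x$ that $x$ is poor and $\beta(x)\ge i_x$.

A vertex is poor with probability at most $\Pr[\Bin(m-1,\lambda/m)<K]\le e^{-\lambda/2}$, independently of the cross edges. Hence $\Pr[E_x]\le e^{-\lambda/2}\theta_{i_x-1}\le e^{-\lambda i_x/2}$. The event $E_x$ depends only on pairs containing $x$. By Harris's and Finner's inequalities, the probability in question is at most $a^{|F|}\prod_xe^{-\lambda i_x/4}$. This is at most the product of the weights of the oriented edges. Summing over orientations proves the lemma.
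\end{proof}

Set $\sigma=m/\lambda^2$ and $\tau=\lfloor\sigma/200\rfloor$. A component of $\Gamma_0$ is \emph{tangled} if it has at least $20$ edges beyond a spanning tree. A block is \emph{crowded} if more than $\tau$ special edges meet it.

\begin{definition}[Sound block]
A block $B$ is \emph{sound} if the following hold.
\begin{enumerate}
\item[(S1)] No vertex of $B$ is stranded or lies in a tangled component.
\item[(S2)] $B$ has at most $\tau$ poor vertices, $B$ is not crowded, and no special edge joins $B$ to a crowded block.
\item[(S3)] Every nonempty $Q\subseteq B$ with $|Q|\le\sigma$ spans fewer than $4|Q|$ edges of $G_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
Each block is sound except with probability $O(m\,g(hm)+p^{19})$.
\end{lemma}

\begin{proof}
\textbf{(S1).} By Lemma~\ref{lem:tail}, a vertex is stranded with probability $O(g(hm))$. There are at most $4^{s-1}$ rooted plane trees on $s$ vertices. So the $s$-vertex trees containing a given vertex have total weight at most $(4\lambda^{-3})^{s-1}$, where a tree has weight $\prod_eq_e$. By Lemma~\ref{lem:product}, the vertex lies in a tangled component with probability at most $\sum_s(4\lambda^{-3})^{s-1}(ps^2)^{20}=O(p^{20})$. Now sum over the $O(m)=O(1/p)$ vertices of $B$.

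\textbf{(S2).} By Finner's inequality, $B$ has at least $\tau$ poor vertices with probability at most $\binom{2m}{\tau}e^{-\lambda\tau/4}\le2^{-\tau}$. By Lemma~\ref{lem:product}, a block is crowded with probability at most $(2m\lambda^{-3})^\tau/\tau!\le2^{-\tau}$. At most $18h^2m^2\le18p^{-4}$ blocks are joined to $B$ by a pair that has a level. Thus (S2) fails with probability $e^{-\Omega(1/p)}$.

\textbf{(S3).} A set of $s\ge1$ vertices can span $4s$ edges only if $s\ge9$. The failure probability is at most
\[
\sum_{9\le s\le\sigma}\Big(\frac{2em}{s}\Big)^s\Big(\frac{es\lambda}{8m}\Big)^{4s}
\le\sum_{9\le s\le\sigma}\Big(\frac{\lambda^4s^3}{m^3}\Big)^s
\le\sum_{s\ge9}\Big(\frac{\lambda^4s^3}{m^3}\Big)^92^{9-s}=O(m^{-27}).\qedhere
\]
\end{proof}

\section{Building a Tour with Few Dummy Edges.}\label{sec:build}

\subsection{Covering the Problematic Vertices by Paths.}

In a sound block $B$, let $Z_B$ initially be the set of poor vertices. Let $T_B$ initially consist of $Z_B$ and all ends of special edges in $B$, so $|T_B|\le2\tau$. Repeat the following step as long as possible.
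\begin{quote}
\emph{Find $x\in B\setminus Z_B$ with fewer than $36$ $G_1$-neighbors in $B\setminus T_B$. Add $x$ to $Z_B$, and add $x$ and all its $G_1$-neighbors to $T_B$.}
\end{quote}
Each step adds at most $36$ vertices to $T_B$, and the chosen $x$ has at least $K$ neighbors in $G_1$. After $\tau$ steps, $T_B$ would have at most $38\tau\le\sigma$ vertices and span at least $K\tau/2>4\cdot38\tau$ edges. This contradicts (S3). So the process stops with $|T_B|\le38\tau$, and then
\begin{equation}\label{eq:core}
\text{every vertex of }B\setminus Z_B\text{ has at least }36\ G_1\text{-neighbors in }B\setminus T_B .
\end{equation}

Let $Z$ be the union of the sets $Z_B$ over sound blocks. Let $\Gamma\subseteq G$ consist of the edges selected by vertices of sound blocks, together with $G_1[T_B]$ for each sound $B$. It has three properties.
\begin{itemize}
\item At most $\tau$ cross edges of $\Gamma$ meet any block. Indeed, by (S2), none meets a crowded block.
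\item Every $z\in Z$ is either thin, with its cherry in $\Gamma$, or has degree at least $K$ in $\Gamma$.
\item Any $s$ vertices span at most $8s$ edges of $\Gamma$. They span at most $4s$ edges inside blocks, by (S3). The cross edges lie in untangled components, and $s'$ vertices of such a component span at most $\min\{\binom{s'}2,s'+18\}\le4s'$ special edges.
\end{itemize}
For an unsound block $B$, let $T_B$ be the set of its vertices that meet an edge of $\Gamma$. Every block now satisfies $|T_B|\le m/10$.

\begin{lemma}\label{lem:forest}
We can find in polynomial time a union $F\subseteq\Gamma$ of vertex-disjoint paths in which every vertex of $Z$ has degree two.
\end{lemma}

\begin{proof}
Contract the cherry of each thin vertex of $Z$ to a node, and regard every other vertex as a node. Any $s$ nodes span at most $24s$ edges. So we can order the nodes such that each has at most $48$ earlier neighboring nodes.

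A non-thin $z\in Z$ is adjacent to at least $(K-2)/3-48=318$ nodes later than its own. Each node is adjacent to at most $3\cdot48=144$ vertices of earlier nodes. Since $318\ge2\cdot144$, Hall's theorem assigns two adjacent later nodes to each non-thin $z\in Z$, with no node assigned twice.

Process the nodes in order. When we reach a node, at most one edge of $F$ enters it. If the node is a cherry, add both of its edges, unless the entering edge ends at its middle vertex. In that case add just one. Then each non-thin vertex of $Z$ in the node adds edges to its assigned nodes, at most one to each, until it has degree two.

All degrees are at most two, and the vertices of $Z$ have degree exactly two. There is no cycle inside a node. Any other cycle would use two edges entering the latest node it visits. Hence $F$ is acyclic.
\end{proof}

\subsection{Linking the Blocks.}

Number the blocks $B_1,\dots,B_b$ in the order in which their centers first occur on an Euler tour of a doubled minimum spanning tree. Note that $b\ge3$. Let $w_t$ be the distance between the centers of $B_t$ and $B_{t+1}$. Then $\sum_tw_t\le2\MST(X)$.

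For $t=1,\dots,b-1$ in turn, add one or two \emph{links} between $B_t\setminus T_{B_t}$ and $B_{t+1}\setminus T_{B_{t+1}}$. Choose their number so that $B_t$ meets an even total number of links and cross edges of $F$. The total at $B_b$ is then even as well. Choose the links greedily to be vertex-disjoint. Use an edge of $G_0$ if possible, and otherwise use any pair and mark it as a \emph{dummy} edge.

At least $m/2$ candidate vertices always remain on each side. A union bound over all pairs of candidate sets shows that a dummy link between $B_t$ and $B_{t+1}$ is needed with probability at most $2^{4m}e^{-am^2/4}\le e^{-m}$.

Together, $F$ and the links form vertex-disjoint paths. View each nontrivial path as an edge between the blocks containing its ends. The resulting multigraph is connected, because of the links. Its degrees are even, because the number of path ends in a block has the same parity as the number of cross edges there. Follow an Euler tour of this multigraph, joining consecutive paths by dummy edges inside blocks. Insert the unused vertices of each block into one such transition, again with dummy edges. We obtain a Hamilton cycle of the complete graph on $X$.

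\subsection{Rewiring the Sound Blocks.}

Process the sound blocks one at a time. For a block $B$, delete the dummy edges inside $B$. This defines $W$ and $M$ as in Section~\ref{sec:rewire}, and $W\subseteq B\setminus Z_B$ by Lemma~\ref{lem:forest}. Let $U$ be $B\setminus T_B$ with the at most four link ends removed. These vertices are now isolated, so they are unmatched vertices of $W$. By~\eqref{eq:core}, every vertex of $W$ has at least $32$ $G_1$-neighbors in $U$.

We claim that $G_1[W]$ satisfies~\eqref{eq:expand} with $k=\lfloor\sigma/4\rfloor$. If $R$ violated it, then $R\cup(N_{G_1}(R)\cap U)$ would have fewer than $4|R|\le\sigma$ vertices and span at least $16|R|$ edges. This contradicts (S3).

The graph $G_2[B]$ is independent of everything used so far, and $p_2k^2\ge\lambda^6m/50\ge16m$. So Lemma~\ref{lem:rewire} rewires $B$ with edges of $G_1\cup G_2$, except with probability $e^{-m}$. If it fails, we restore the deleted edges.

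Let $H_0$ be the resulting cycle. Call a block \emph{damaged} if it meets a dummy edge of $H_0$. Lemma~\ref{lem:sound} and the two bounds of $e^{-m}$ give
\begin{equation}\label{eq:damaged}
\Pr[B\text{ is damaged}]=O(m\,g(hm)+p^{19}).
\end{equation}

For an edge set $E$, let $\ch(E)=\sum_{xy\in E}d(\hat x,\hat y)$. If $E$ has maximum degree two, then $|c(E)-\ch(E)|\le2\sum_xd(x,\hat x)\le4S_m$. Edges inside blocks contribute nothing to $\ch$. Every cross edge of $H_0$ is a special edge or a link. Hence
\begin{equation}\label{eq:H0}
\ch(H_0)\le c(\Gamma_0)+4S_m+4\MST(X).
\end{equation}

\section{Repairing the Tour.}\label{sec:repair}

\subsection{The Algorithm.}

Build a binary tree of \emph{intervals} of consecutive blocks. The root consists of all blocks, and an interval of $s\ge2$ blocks has children of $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$ blocks. We identify an interval with its set of points, so a child of $I$ has at least $|I|/6$ points. Call $I$ \emph{large} if $|I|\ge p^{-4}$.

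Let $I^+$ consist of $I$ and the at most four outside ends of links leaving $I$. Let $U_I$ be the set of points of $I$ that meet no cross edge of $H_0$. Each block has at most $\tau+4$ other points, so $|U_I|\ge0.9|I|$. The sets $I^+$ and $U_I$ stay fixed during the repairs, and they are independent of $G_3$ and $G_4$.

\begin{quote}
\emph{Start with $H=H_0$, and process the large intervals, children before parents. If a dummy edge of $H$ meets $I$, attempt a repair: delete all edges of $H$ inside $I^+$, and run the procedure of Lemma~\ref{lem:rewire} with graph $G_3[W]$, random graph $G_4[W]$, $U=U_I$ and $k=\lfloor|I|/100\rfloor$. Restore the deleted edges if the procedure fails. At the end, return $H$ if it has no dummy edge, and fail otherwise.}
\end{quote}

To apply the procedure, we need the vertices of $U_I$ to be isolated after the deletion. In $H_0$, their edges lie inside $I$. An interval $I'$ processed before $I$ is either a descendant of $I$ or disjoint from $I$. In the first case $(I')^+\subseteq I^+$. In the second case $(I')^+$ meets $I$ only in link ends, so it avoids $U_I$. Thus both edges at every vertex of $U_I$ still lie inside $I^+$, as required.

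Repairs create no dummy edges. Every dummy edge is a link or lies inside a block. So a successful repair of $I$ removes all dummy edges that meet $I$.

\subsection{The Analysis.}

The matching $M$ depends on earlier repairs, and hence on $G_3$ and $G_4$. We handle this by a union bound over all matchings. Call a large interval $I$ \emph{reliable} if the procedure succeeds for every $W$ with $U_I\subseteq W\subseteq I^+$ and every matching on $W\setminus U_I$.

\begin{lemma}\label{lem:reliable}
A large interval with $N$ points is reliable with probability at least $1-e^{-\sqrt N/2}$.
\end{lemma}

\begin{proof}
Note that $p^2N\ge\sqrt N$, and that $N\ge p_0^{-4}$ is large. Suppose that $R\subseteq I^+$ has size $s\le k$ and fewer than $3s$ $G_3$-neighbors in $U_I$. Then some $3s$ vertices of $U_I$ include all these neighbors, and at least $s(0.9N-4s)\ge0.8sN$ specified pairs are absent from $G_3$. So~\eqref{eq:expand} holds for all $W$ at once, except with probability
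\[
\sum_{s\ge1}\big((N+4)^4e^{-0.8\sqrt N}\big)^s .
\]
There are at most $(N+6)^{N+4}$ choices of $(W,M)$. We also have $p^2k^2=\Omega(N^{3/2})$, so $p^2k^2\ge8(N+4)$. By Lemma~\ref{lem:rewire}, each choice fails with probability $e^{-\Omega(N^{3/2})}$ over $G_4$. The total failure probability is at most $e^{-\sqrt N/2}$.
\end{proof}

\begin{lemma}\label{lem:charge}
Let $Y_{\mathrm{rep}}$ be the total $\ch$-cost of all edges added by repairs. Then $\EE[Y_{\mathrm{rep}}]=O(p^4)\cdot\MST(X)$.
\end{lemma}

\begin{proof}
If $n<p^{-4}$, there are no repairs. Otherwise $hm\ge p^{-2}/2$, so $g(hm)=e^{-\Omega(1/p)}$ and the bound~\eqref{eq:damaged} is $O(p^{19})$.

Consider a large interval $I$ with $N$ points. If $N<6p^{-4}$, we use that a repair of $I$ is attempted only if $I$ contains a damaged block. This has probability $O(Np^{19})$. If $N\ge6p^{-4}$, both children are large, and a repair is attempted only if one of them is unreliable. By Lemma~\ref{lem:reliable}, this has probability $e^{-\Omega(\sqrt N)}$. In both cases the probability is $O(N^{-2})$.

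A repair adds at most $N+4$ edges inside $I^+$. Each has $\ch$-cost at most the sum of those $w_t$ for which $B_t$ or $B_{t+1}$ lies in $I$. Charge $(N+4)w_t$ to each such $t$. The expected charge from $I$ to $t$ is then $O(w_t/N)$.

Only large intervals containing $B_t$ or $B_{t+1}$ charge $t$. They form two chains, along which the number of blocks grows geometrically, and they all have $N\ge p^{-4}$. So the total expected charge to $t$ is $O(p^4w_t)$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step runs in polynomial time, and every edge that is not a dummy lies in $G$. By~\eqref{eq:H0}, the final cycle satisfies
\begin{equation}\label{eq:final}
c(H)\le\ch(H)+4S_m\le c(\Gamma_0)+8S_m+4\MST(X)+Y_{\mathrm{rep}}.
\end{equation}
By Lemmas~\ref{lem:tail} and~\ref{lem:charge}, the right side has expectation $O(\Phi)$.

If $n\ge p^{-4}$, the algorithm fails only if the root is unreliable. This has probability $O(n^{-2})$. If $n<p^{-4}$, it fails only if some block is damaged. By~\eqref{eq:damaged}, this has probability $O(n\,g(hm)+np^{19})$, and $np^{19}\le n^{-2}$. It remains to bound $n\,g(hm)$. For $n\le p^{-2}$ we have $hm\ge n-3m$, so~\eqref{eq:shift} gives $n\,g(hm)=O(\mu)$. For $n>p^{-2}$ we have $g(hm)=e^{-\Omega(1/p)}=O(p^{19})$.
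\end{proof}

\section{Lower Bounds and the Price of Failures.}\label{sec:lower}

\paragraph{Every metric.}
We first show that $\Phi$ bounds the optimum from below.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y=\sum_xd_2(x)$. A tour contains a spanning tree, and one of its two edges at $x$ has length at least $d_2(x)$. Thus $\TSP(G)\ge\max(\MST(X),Y/2)$. If $\EE[Y]\le100\MST(X)$, this is always at least $\Phi/101$.

Otherwise, apply~\eqref{eq:var} with $\Delta=\MST(X)$, which is at least the diameter. We get $\Var[Y]\le\EE[Y]^2/50$. By Chebyshev's inequality, $Y\ge\EE[Y]/2$ with probability at least $0.92$. In that case $\TSP(G)\ge\EE[Y]/4\ge\Phi/5$.
\end{proof}

\paragraph{Worst-case point sets.}
It remains to estimate $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Part (a) follows from Theorem~\ref{thm:main} and~\eqref{eq:Sj}.

For (b), let constants depend on $D$ and write $L=n^{1-1/D}p^{-1/D}$. Any $n$ points in $[0,1]^D$ have $\MST(X)=O(n^{1-1/D})$~\cite{Few}. We claim that
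\begin{equation}\label{eq:euclid}
S_j=O(j^{1/D}n^{1-1/D}).
\end{equation}
For $D=1$ this follows from~\eqref{eq:Sj}. For $D\ge2$ and $0<t\le\sqrt D$, divide the cube into $O(t^{-D})$ cells of diameter at most $t$. A point with $r_j(x)>t$ lies in a cell with fewer than $j$ points. So there are at most $\min(n,O(jt^{-D}))$ such points, and integrating over $t$ gives~\eqref{eq:euclid}. By~\eqref{eq:d2} and Jensen's inequality, $\Phi=O(L)$.

Now let $p\to0$, so that $L\to\infty$. Put $i(x)=\min(\beta(x),h)$ and $Y'=\sum_xr_{(i(x)+2)m}(x)$. Then $c(\Gamma_0)\le5KY'$. By~\eqref{eq:theta} and~\eqref{eq:euclid},
\[
\EE[Y']\le\sum_{i=1}^h\theta_{i-1}S_{(i+2)m}=O(L).
\]
By~\eqref{eq:var}, $\Var[Y']=O(L)$, so $Y'=O(L)$ with high probability. By Lemma~\ref{lem:charge} and Markov's inequality, $Y_{\mathrm{rep}}\le\MST(X)$ with high probability. Now~\eqref{eq:final} gives $c(H)=O(L)$ with high probability.

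For tightness, take $n$ points of a grid with spacing $\Theta(n^{-1/D})$. Then $r_j(x)=\Omega((j/n)^{1/D})$ for all $j\ge2$. We have $J>\lfloor1/p\rfloor$ with probability $g(\lfloor1/p\rfloor-1)$, which is at least $1/2$ by Markov's inequality. Hence $\Phi=\Omega(L)$, and Theorem~\ref{thm:lower} shows that (b) is tight. The case $D=1$ has $L=1/p$ and $\MST(X)\le1$, so (a) is tight as well.
\end{proof}

\end{document}
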